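\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[left=2.5cm, right=2.5cm, top=2cm, bottom=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Ass}[Thm]{Assumption}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\e}{\mathbb{E}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\gap}{\operatorname{gap}}

\allowdisplaybreaks

\begin{document}

\title{Log-concavity and log-supermodularity of Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the values of the Macdonald polynomials $P_\lambda(x;q,t)$, $q,t\in[0,1)$, at non-negative points are log-concave in the partition $\lambda$ if and only if $t\leq q$, and that the same condition characterises the pointwise Lam-Postnikov-Pylyavskyy and Speyer inequalities and the monotonicity of ratios of Macdonald polynomials.\\
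\textbf{2020 Mathematics Subject Classification}: 33D52; 05E05; 60E15\\
\textbf{Keywords}:
Macdonald polynomials $\cdot$
log-concavity $\cdot$
correlation inequalities $\cdot$
non-colliding random walks
\end{abstract}

\section{Introduction}

Let $P_\lambda(x)=P_\lambda(x_1,\ldots,x_n;q,t)$ be the Macdonald polynomial indexed by a partition $\lambda=(\lambda_1\geq\cdots\geq\lambda_n\geq0)$, with parameters $q,t\in[0,1)$. It is the symmetric polynomial with leading monomial $x^\lambda=x_1^{\lambda_1}\cdots x_n^{\lambda_n}$ in the dominance order which solves
\begin{align*}
	\sum_{i=1}^n \prod_{j\neq i}\frac{tx_i-x_j}{x_i-x_j}\,P_\lambda(x_1,\ldots,qx_i,\ldots,x_n)
	=\Big(\sum_{i=1}^n q^{\lambda_i}t^{n-i}\Big)P_\lambda(x),
\end{align*}
see \cite[Chapter VI]{Mac}. We are interested in the inequality
\begin{align}\label{eq:Ok}
	P_\lambda(x)P_\mu(x)\leq P_{\lfloor(\lambda+\mu)/2\rfloor}(x)\,P_{\lceil(\lambda+\mu)/2\rceil}(x),
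	\qquad x\in[0,\infty)^n,
\end{align}
where the rounding is done in each coordinate.

For $t=q$ the $P_\lambda$ are Schur polynomials, and much is known. Okounkov \cite{Ok} proved \eqref{eq:Ok} coefficientwise when $\lambda+\mu$ has even parts, and conjectured that the difference of the two sides is Schur positive. Lam, Postnikov and Pylyavskyy \cite{LPP} derived this from a similar inequality in which the rounded midpoints are replaced by the union and the intersection of $\lambda$ and $\mu$. A more general conjecture of theirs (see \cite{DP,CFS}) was recently proved by Speyer \cite{Sp}, and further extensions can be found in \cite{CCPS,LN}. Khare and Tao \cite{KT} showed that the ratio of two Schur polynomials with nested partitions is monotone in each variable. Baslingker, Krishnapur and Madiman \cite{BKM} obtained the log-concavity of the row lengths under Schur measures.

For $t\neq q$ some restriction on the parameters is needed. Okounkov and Olshanski \cite[Section 1.4.4]{OO} observed that log-concavity breaks down for Jack polynomials with parameter $\theta<1$, which arise in the limit $t=q^\theta$, $q\uparrow1$. Khare, Matherne and St.~Dizier \cite[Section 5]{KMS} asked whether Okounkov's inequality, even in the numerical form \eqref{eq:Ok}, extends to Hall-Littlewood, Jack or Macdonald polynomials, and gave counterexamples for some values of the parameters. A result in the opposite direction is due to McSwiggen and Sahi \cite{MS}: after division by $P_\lambda(1,t,\ldots,t^{n-1})$, the polynomial becomes log-convex in $\lambda$, provided that $x$ lies in a certain geometric lattice. That statement may fail at other positive points (see \cite{CKS}).

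In this paper we answer the numerical form of the question completely: for $n\geq2$, inequality \eqref{eq:Ok} holds for all $\lambda$, $\mu$ and $x$ if and only if $t\leq q$. The same condition is necessary and sufficient for the pointwise analogues of the results of \cite{LPP}, \cite{Sp} and \cite{KT}. All of these follow from one theorem, which says that $P_\lambda(x)$, multiplied by an explicit function of $x$, is log-supermodular jointly in $(\lambda,x)$. Our inequalities concern values, and we make no claim about the coefficients of the differences. The difficulty is that the weights in the tableau formula for $P_\lambda$ are not log-supermodular when $t<q$. We use instead the matrix of multiplication by a theta function, computed by Cherednik \cite{Ch}. Its entries are themselves values of Macdonald polynomials, so they solve a closed quadratic equation. By iterating this equation we express $P_\lambda(x)$ through discrete Gaussian weights and a convex repulsion between the rows of a partition, and both of these are log-supermodular.

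Section \ref{Sec:2} contains the proof of the joint inequality. We first extract two-sided bounds from the branching rule and construct the transfer matrix. We then treat arguments $x$ in a geometric lattice, and finally arbitrary positive arguments. In Section \ref{Sec:3} we deduce \eqref{eq:Ok} and the related inequalities, show that the condition $t\leq q$ is necessary, and obtain positive association and log-concavity for Macdonald measures.

\section{Log-supermodularity of Macdonald polynomials}\label{Sec:2}

The following assumption is in force in this section. The boundary cases $t=0$ and $t=q$ will be recovered by continuity in Section \ref{Sec:3}.

\begin{Ass}\label{Ass}
	The parameters satisfy $0<t<q<1$.
\end{Ass}

We write $(z;q)_k=\prod_{j=0}^{k-1}(1-zq^j)$ for $0\leq k\leq\infty$. The Euclidean product and norm are denoted by $a\cdot b$ and $\|a\|$, and $\one=(1,\ldots,1)$. Put
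\begin{align*}
	\D=\{\lambda\in\Z^n:\lambda_1\geq\cdots\geq\lambda_n\},
	\qquad
	\X=\{x\in\real^n:x_1>\cdots>x_n>0\},
\end{align*}
and $\gap(\lambda)=\min_{i<n}(\lambda_i-\lambda_{i+1})$. The identity
\begin{align}\label{eq:shift}
	P_{\lambda+\one}(x)=x_1\cdots x_n\,P_\lambda(x)
\end{align}
extends the definition of $P_\lambda$ to all $\lambda\in\D$, and the $P_\lambda$ then form a basis of the symmetric Laurent polynomials.

Let $a\vee b$ and $a\wedge b$ be the coordinatewise maximum and minimum of two vectors. A subset $L$ of $\real^m$ is a sublattice if it is closed under these operations; $\D$, $\X$ and their products are examples. A function $f:L\to[0,\infty)$ is \emph{log-supermodular} if
\begin{align*}
	f(a)f(b)\leq f(a\vee b)f(a\wedge b),\qquad a,b\in L.
\end{align*}
We will use the four functions theorem. It is usually stated for finite lattices, and the version below follows by intersecting $L$ with large boxes.

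\begin{Prop}[\cite{AD}]\label{Prop:AD}
	Let $L$ be a sublattice of $\Z^m$. Suppose that the summable functions $f_1,\ldots,f_4:L\to[0,\infty)$ satisfy $f_1(a)f_2(b)\leq f_3(a\vee b)f_4(a\wedge b)$ for all $a,b\in L$. Then
	\begin{align*}
		\Big(\sum_L f_1\Big)\Big(\sum_L f_2\Big)\leq\Big(\sum_L f_3\Big)\Big(\sum_L f_4\Big).
	\end{align*}
\end{Prop}

The next properties are standard (see \cite{KR}).

\begin{Lem}\label{Lem:closure}
	\begin{enumerate}
		\item[(i)] Non-negative functions of one coordinate are log-supermodular. Products and pointwise limits of log-supermodular functions are log-supermodular.
		\item[(ii)] If $\alpha$ and $\beta$ are non-decreasing, then $a\mapsto\exp(\alpha(a_i)\beta(a_j))$ is log-supermodular.
		\item[(iii)] If the support of $h:\Z\to[0,\infty)$ is an interval on which $\log h$ is concave, then $a\mapsto h(a_i-a_j)$ is log-supermodular.
		\item[(iv)] If $f$ is log-supermodular on $L\times L'$, where $L'$ is a sublattice of $\Z^m$, then $a\mapsto\sum_{b\in L'}f(a,b)$ is log-supermodular on $L$, provided that the sums are finite.
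	\end{enumerate}
\end{Lem}
\begin{proof}
	Part (i) is immediate, and (ii) is the rearrangement inequality for two terms. For (iii), the values of $a_i-a_j$ at the maximum and the minimum of two points lie between its values at these points and have the same sum. For (iv), apply Proposition \ref{Prop:AD} to $f(a,\cdot)$, $f(a',\cdot)$, $f(a\vee a',\cdot)$ and $f(a\wedge a',\cdot)$.
\end{proof}

\subsection{Branching rule}

For an integer $k\geq0$ and $z\in[0,1]$, set
\begin{align*}
	H_k(z)=\frac{(tz;q)_k}{(qz;q)_k}.
\end{align*}
Since $t<q$, this function is non-decreasing in $z$, and $1=H_k(0)\leq H_k(1)\leq1/(q;q)_\infty$.

Let $\bar x=(x_1,\ldots,x_{n-1})$. The branching rule \cite[Chapter VI, Section 7, and Section 6, Example 2]{Mac} can be written as
\begin{align}\label{eq:branch}
	x^{-\lambda}P_\lambda(x)=\sum_{\mu}\psi_{\lambda/\mu}\prod_{i=1}^{n-1}\Big(\frac{x_n}{x_i}\Big)^{k_i}\,\bar x^{-\mu}P_\mu(\bar x).
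\end{align}
The sum runs over $\mu\in\Z^{n-1}$ with $\lambda_{i+1}\leq\mu_i\leq\lambda_i$, we have put $k_i=\lambda_i-\mu_i$, and
\begin{align}\label{eq:psi}
	\psi_{\lambda/\mu}=\prod_{i=1}^{n-1}\prod_{j=i}^{n-1}
	\frac{H_{k_i}(q^{\mu_i-\mu_j}t^{j-i})}{H_{k_i}(q^{\mu_i-\lambda_{j+1}}t^{j-i})}.
\end{align}
If $\psi_{\lambda/\mu}$ were log-supermodular in $(\lambda,\mu)$, as it is for $t=q$, then Lemma \ref{Lem:closure} would give the log-supermodularity of $\lambda\mapsto P_\lambda(x)$ by induction on $n$. However, already for $n=2$ and $\mu=(1)$,
\begin{align*}
	\psi_{(2,0)/\mu}\,\psi_{(1,1)/\mu}=1+\frac{q-t}{1-qt}>1=\psi_{(2,1)/\mu}\,\psi_{(1,0)/\mu}.
\end{align*}
We therefore use the branching rule only to estimate the function
\begin{align*}
	\varphi(\lambda,x)=c(x)\,x^{-\lambda}P_\lambda(x),
	\qquad\text{where}\quad
	c(x)=\prod_{i<j}\frac{(x_j/x_i;q)_\infty}{(tx_j/x_i;q)_\infty}.
\end{align*}

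\begin{Lem}\label{Lem:bound}
	For $\lambda\in\D$ and $x\in\X$, it holds that
	\begin{align*}
		0<c(x)\leq\varphi(\lambda,x)\leq1.
	\end{align*}
	Moreover, for fixed $x\in\X$, we have $\varphi(\lambda,x)\to1$ as $\gap(\lambda)\to\infty$.
\end{Lem}
\begin{proof}
	By \eqref{eq:branch} the coefficients of $P_\lambda$ are non-negative, and the coefficient of $x^\lambda$ is $1$. This gives the lower bound.

	Fix $i$ in \eqref{eq:psi}. The numerator with index $j=i$ equals $H_{k_i}(1)$. Since $\mu_{j+1}\leq\lambda_{j+1}$, the numerator with index $j+1$ is at most the denominator with index $j$. The last denominator is at least $1$. Hence
	\begin{align}\label{eq:psibound}
		0<\psi_{\lambda/\mu}\leq\prod_{i=1}^{n-1}H_{k_i}(1)=\prod_{i=1}^{n-1}\frac{(t;q)_{k_i}}{(q;q)_{k_i}}.
	\end{align}
	We now argue by induction on $n$, the case $n=1$ being trivial. From \eqref{eq:branch}, \eqref{eq:psibound} and the $q$-binomial theorem,
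	\begin{align*}
		x^{-\lambda}P_\lambda(x)
		\leq\frac{1}{c(\bar x)}\prod_{i=1}^{n-1}\sum_{k=0}^\infty\frac{(t;q)_k}{(q;q)_k}\Big(\frac{x_n}{x_i}\Big)^k
		=\frac{1}{c(\bar x)}\prod_{i=1}^{n-1}\frac{(tx_n/x_i;q)_\infty}{(x_n/x_i;q)_\infty}
		=\frac1{c(x)}.
	\end{align*}
	Finally, fix $k_1,\ldots,k_{n-1}\geq0$ and let $\gap(\lambda)\to\infty$. The corresponding term eventually occurs in \eqref{eq:branch}, and all gaps of $\mu$ tend to infinity. Every argument in \eqref{eq:psi} tends to $0$, except those of the numerators with $j=i$. So $\psi_{\lambda/\mu}$ converges to the right-hand side of \eqref{eq:psibound}, and the last assertion follows from the induction hypothesis and dominated convergence.
\end{proof}

Iterating \eqref{eq:branch} and using \eqref{eq:psibound}, we also see that $P_\lambda$ is a sum of at most $(2\|\lambda\|+1)^{n^2}$ monomials, with coefficients at most $(q;q)_\infty^{-n^2}$ and exponents in $[-\|\lambda\|,\|\lambda\|]$. Consequently, for every compact subset of $(\C\setminus\{0\})^n$ there is a constant $A$ such that, on this subset,
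\begin{align}\label{eq:growth}
	|P_\lambda(x)|\leq A^{1+\|\lambda\|},\qquad\lambda\in\D.
\end{align}

\subsection{Gaussian transfer matrix}

Let $\rho\in\real^n$ have coordinates $\rho_i=(n+1)/2-i$. To each $\mu\in\D$ we attach the point
\begin{align*}
	y_\mu=(q^{-\mu_1}t^{-\rho_1},\ldots,q^{-\mu_n}t^{-\rho_n})\in\X.
\end{align*}
For $i<j$, the ratio of its $j$-th and $i$-th coordinates is $z_{i,j}=q^{\mu_i-\mu_j}t^{j-i}\leq t$. Define, for $\lambda,\mu\in\D$,
\begin{align}\label{eq:uw}
	u(\lambda,\mu)=\varphi(\lambda,y_\mu),
	\qquad
	w(\mu)=\prod_{i<j}\frac{(tz_{i,j};q)_\infty\,(qz_{i,j}/t;q)_\infty}{(z_{i,j};q)_\infty\,(qz_{i,j};q)_\infty}.
\end{align}
We set $\varphi$, $u$ and $w$ equal to zero whenever one of their integer arguments lies in $\Z^n\setminus\D$. The proof of the next lemma shows that $-\log w$ is a sum of convex repulsive pair potentials.

\begin{Lem}\label{Lem:w}
	The function $w$ is log-supermodular, $0<w\leq1$ on $\D$, and $w(\mu)\to1$ as $\gap(\mu)\to\infty$. Moreover, with $\kappa=t/(q-t)$,
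	\begin{align}\label{eq:uwbound}
		w(\mu)^\kappa\leq u(\lambda,\mu)\leq1,\qquad\lambda,\mu\in\D.
	\end{align}
\end{Lem}
\begin{proof}
	For $0\leq z<1$ we have $-\log(z;q)_\infty=\sum_{m\geq1}z^m/(m(1-q^m))$. As $qz_{i,j}/t\leq q<1$, this applies to every factor in \eqref{eq:uw}, and we get
	\begin{align*}
		-\log w(\mu)&=\sum_{i<j}\sum_{m=1}^\infty\frac{1-t^m}{m(1-q^m)}\Big\{\Big(\frac qt\Big)^m-1\Big\}z_{i,j}^m,\\
		-\log c(y_\mu)&=\sum_{i<j}\sum_{m=1}^\infty\frac{1-t^m}{m(1-q^m)}\,z_{i,j}^m.
	\end{align*}
	Because $t<q$, each inner sum in the first line is a positive convex function of $\mu_i-\mu_j\geq0$ which vanishes at infinity. Together with Lemma \ref{Lem:closure} (iii), this proves the assertions on $w$. Since $(q/t)^m-1\geq1/\kappa$, a comparison of the two lines gives $w(\mu)^\kappa\leq c(y_\mu)$. Now \eqref{eq:uwbound} follows from Lemma \ref{Lem:bound}.
\end{proof}

We need three known identities. Consider the pairing
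\begin{align*}
	\langle f,g\rangle=\frac1{n!}\int_{\mathbb{T}^n}f(x)\,g(x^{-1})\prod_{i\neq j}\frac{(x_i/x_j;q)_\infty}{(tx_i/x_j;q)_\infty}\,\rd x,
\end{align*}
where $\rd x$ is the uniform probability measure on the torus $\mathbb{T}^n=\{|x_1|=\cdots=|x_n|=1\}$, and the theta function
\begin{align*}
	\Theta(x)=\sum_{m\in\Z^n}q^{\|m\|^2/2}x^m=\prod_{i=1}^n\sum_{k\in\Z}q^{k^2/2}x_i^k.
\end{align*}

\begin{Prop}[\cite{Mac}, \cite{Ch}]\label{Prop:known}
	For all $\lambda,\mu\in\D$,
	\begin{align}
		\langle P_\lambda,P_\mu\rangle&=\delta_{\lambda,\mu}/w(\mu),\label{eq:norm}\\
		P_\mu(y_0)&=t^{-\mu\cdot\rho}\,c(y_\mu)/c(y_0),\label{eq:eval}\\
		\langle\Theta P_\lambda,P_\mu\rangle&=\langle\Theta,1\rangle\,q^{(\|\lambda\|^2+\|\mu\|^2)/2}\,t^{(\lambda+\mu)\cdot\rho}\,P_\lambda(y_\mu)P_\mu(y_0).\label{eq:CMM}
	\end{align}
\end{Prop}

\begin{Rem}
	Formulas \eqref{eq:norm} and \eqref{eq:eval} are Macdonald's norm and evaluation formulas \cite[Chapter VI, Section 9 with its Example 1, and (6.11)]{Mac}. Formula \eqref{eq:CMM} is Cherednik's difference Macdonald-Mehta identity \cite[Section 1]{Ch}; see \cite{EK} for another proof in type $A$. These two papers state it for the weight lattice of $A_{n-1}$, that is, for the projections of $\lambda$, $\mu$ and $m$ onto $\one^\perp$. The two versions are equivalent. Indeed, with $|\lambda|=\lambda\cdot\one$, only the terms of $\Theta$ with $|m|=|\mu|-|\lambda|$ contribute to the integral, so by homogeneity both sides of \eqref{eq:CMM} equal their projected versions multiplied by $q^{(|\lambda|-|\mu|)^2/(2n)}$.
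\end{Rem}

For $x\in\X$, let
\begin{align*}
	g_x(m)=\frac{q^{\|m\|^2/2}x^m}{\Theta(x)},\qquad m\in\Z^n.
\end{align*}
This is the law of a vector with independent discrete Gaussian coordinates. The following proposition is Cherednik's expansion of $\Theta P_\lambda$ in Macdonald polynomials, written in the normalisation that we need.

\begin{Prop}\label{Prop:transfer}
	The function $u$ is symmetric, and for all $\lambda\in\D$ and $x\in\X$,
	\begin{align}\label{eq:harm}
		\varphi(\lambda,x)=\sum_{\mu\in\D}g_x(\mu-\lambda)\,u(\lambda,\mu)\,w(\mu)\,\varphi(\mu,x).
	\end{align}
\end{Prop}
\begin{proof}
	By definition, $P_\lambda(y_\mu)=q^{-\lambda\cdot\mu}t^{-\lambda\cdot\rho}u(\lambda,\mu)/c(y_\mu)$. Inserting this and \eqref{eq:eval} into \eqref{eq:CMM}, we obtain
	\begin{align}\label{eq:CMM2}
		\langle\Theta P_\lambda,P_\mu\rangle=C\,q^{\|\lambda-\mu\|^2/2}u(\lambda,\mu),
	\end{align}
	where $C=\langle\Theta,1\rangle/c(y_0)$. Fix $\lambda$ and put
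	\begin{align*}
		r(x)=\Theta(x)P_\lambda(x)-C\sum_{\mu\in\D}q^{\|\lambda-\mu\|^2/2}u(\lambda,\mu)w(\mu)P_\mu(x).
	\end{align*}
	Since $u,w\leq1$, estimate \eqref{eq:growth} shows that the series converges locally uniformly on $(\C\setminus\{0\})^n$. Thus $r$ is holomorphic and symmetric there. By \eqref{eq:norm} and \eqref{eq:CMM2}, it is orthogonal to all symmetric Laurent polynomials. These are uniformly dense among the continuous symmetric functions on $\mathbb{T}^n$, and the weight in the pairing is positive almost everywhere. Hence $r$ vanishes on $\mathbb{T}^n$, and therefore identically.

	Multiplying the equation $r(x)=0$ by $c(x)x^{-\lambda}/\Theta(x)$, we get for $x\in\X$
	\begin{align*}
		\varphi(\lambda,x)=C\sum_{m\in\Z^n}g_x(m)\,u(\lambda,\lambda+m)\,w(\lambda+m)\,\varphi(\lambda+m,x).
	\end{align*}
	Let $\gap(\lambda)\to\infty$. By Lemmas \ref{Lem:bound} and \ref{Lem:w}, the left-hand side tends to $1$, and for each $m$ the last three factors lie in $[0,1]$ and tend to $1$. Dominated convergence yields $C=1$, which proves \eqref{eq:harm}. Finally, the substitution $x\mapsto x^{-1}$ shows that the left-hand side of \eqref{eq:CMM2} is symmetric in $\lambda$ and $\mu$, and so is $u$.
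\end{proof}

\subsection{The case of lattice arguments}

When $x=y_\nu$, the unknown function in \eqref{eq:harm} is $u$ itself. Write $g=g_{y_0}$. Completing the square gives $g_{y_\nu}(m)=g(m-\nu)$, and \eqref{eq:harm} turns into the quadratic equation
\begin{align}\label{eq:quad}
	u(\lambda,\nu)=\sum_{\mu\in\D}g(\mu-\lambda-\nu)\,w(\mu)\,u(\lambda,\mu)\,u(\mu,\nu),\qquad\lambda,\nu\in\D.
\end{align}
This is a form of the Jackson sum version of \eqref{eq:CMM} in \cite{Ch}. We solve it by iteration. Define functions on $\D\times\D$ by $u_0=1$ and
\begin{align}\label{eq:iter}
	u_{k+1}(\lambda,\nu)=\sum_{\mu\in\D}g(\mu-\lambda-\nu)\,w(\mu)\,u_k(\lambda,\mu)\,u_k(\mu,\nu).
\end{align}

\begin{Prop}\label{Prop:iter}
	For all $\lambda,\nu\in\D$, the sequence $u_k(\lambda,\nu)$ is non-increasing and converges to $u(\lambda,\nu)$.
\end{Prop}
\begin{proof}
	Take independent random vectors $\xi_s$ with law $g$, indexed by the dyadic rationals $s\in(0,1)$. We say that $s$ has level $k\geq1$ if $2^ks$ is an odd integer. Set $Y_0=\lambda$, $Y_1=\nu$, and for $s$ of level $k$ define recursively
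	\begin{align*}
		Y_s=Y_{s-2^{-k}}+Y_{s+2^{-k}}+\xi_s.
	\end{align*}
	Put
	\begin{align*}
		Z_k=\prod_{j=1}^{2^k-1}w(Y_{j2^{-k}}),
		\qquad
		U_k=\prod_{j=0}^{2^k-1}u(Y_{j2^{-k}},Y_{(j+1)2^{-k}}),
	\end{align*}
	with $Z_0=1$. Given $Y_{1/2}=\mu$, the restrictions of $Y$ to $[0,1/2]$ and $[1/2,1]$ are independent, and after rescaling the index they are distributed as the same construction with end values $(\lambda,\mu)$ and $(\mu,\nu)$. Hence \eqref{eq:quad}, \eqref{eq:iter} and induction on $k$ give
	\begin{align}\label{eq:tree}
		u_k(\lambda,\nu)=\e[Z_k],\qquad u(\lambda,\nu)=\e[Z_kU_k].
	\end{align}

	Since $0\leq w\leq1$, the sequence $Z_k$ decreases to a limit $Z_\infty$, and $u_k(\lambda,\nu)$ decreases to $\e[Z_\infty]$. We claim that $Z_kU_k\to Z_\infty$ as well. If $Z_\infty=0$, this is clear because $0\leq U_k\leq1$. Suppose that $Z_\infty>0$, so that every $Y_s$ belongs to $\D$. For $k\geq1$, each factor of $U_k$ involves exactly one index of level $k$, and each such index occurs in two factors. By \eqref{eq:uwbound} and the symmetry of $u$,
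	\begin{align*}
		1\geq U_k\geq\prod_{s\text{ of level }k}w(Y_s)^{2\kappa}=\Big(\frac{Z_k}{Z_{k-1}}\Big)^{2\kappa}.
	\end{align*}
	The right-hand side tends to $1$, which proves the claim. Bounded convergence in \eqref{eq:tree} now shows that $u(\lambda,\nu)=\e[Z_\infty]$.
\end{proof}

\begin{Thm}\label{Thm:lattice}
	The function $(\lambda,\nu)\mapsto q^{-\lambda\cdot\nu}u(\lambda,\nu)$ is log-supermodular on $\D\times\D$.
\end{Thm}
\begin{proof}
	Let $K_k(\lambda,\nu)=q^{-\lambda\cdot\nu}u_k(\lambda,\nu)$. As $q<1$, the function $K_0$ is log-supermodular by Lemma \ref{Lem:closure} (ii). Expanding the square in the definition of $g$, we find
	\begin{align*}
		g(\mu-\lambda-\nu)=G(\lambda,\mu,\nu)\,q^{\lambda\cdot\nu-\lambda\cdot\mu-\mu\cdot\nu},
		\qquad
		G(\lambda,\mu,\nu)=\frac{q^{(\|\lambda\|^2+\|\mu\|^2+\|\nu\|^2)/2}\,y_0^{\mu-\lambda-\nu}}{\Theta(y_0)}.
	\end{align*}
	The factor $q^{\lambda\cdot\nu}$ cancels when we pass from $u_{k+1}$ to $K_{k+1}$, and \eqref{eq:iter} becomes
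	\begin{align*}
		K_{k+1}(\lambda,\nu)=\sum_{\mu\in\D}G(\lambda,\mu,\nu)\,w(\mu)\,K_k(\lambda,\mu)\,K_k(\mu,\nu).
	\end{align*}
	Here $G$ is a product of functions of one coordinate, and $w$ is log-supermodular by Lemma \ref{Lem:w}. If $K_k$ is log-supermodular, then the summand is log-supermodular on $\D^3$, and Lemma \ref{Lem:closure} (iv) shows that $K_{k+1}$ is log-supermodular. We conclude by induction and Proposition \ref{Prop:iter}.
\end{proof}

\subsection{The case of general arguments}

Theorem \ref{Thm:lattice} controls the kernel of the linear equation \eqref{eq:harm}, which is valid for every $x\in\X$. This leads to our main result.

\begin{Thm}\label{Thm:main}
	The function $(\lambda,x)\mapsto c(x)P_\lambda(x)$ is log-supermodular on $\D\times\X$.
\end{Thm}
\begin{proof}
	By Theorem \ref{Thm:lattice} and Lemma \ref{Lem:w}, the kernel
	\begin{align*}
		T(\lambda,\mu)=q^{\|\lambda-\mu\|^2/2}\,u(\lambda,\mu)\,w(\mu)
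	\end{align*}
	is log-supermodular on $\D\times\D$. Define functions on $\D\times\X$ by
	\begin{align*}
		F_0(\lambda,x)=x^\lambda,\qquad
		F_{k+1}(\lambda,x)=\frac1{\Theta(x)}\sum_{\mu\in\D}T(\lambda,\mu)F_k(\mu,x).
	\end{align*}
	Since $u,w\leq1$, we have $F_k(\lambda,x)\leq x^\lambda$, so the sums are finite. The function $F_0=\exp(\sum_i\lambda_i\log x_i)$ is log-supermodular, and $1/\Theta$ is a product of functions of one coordinate. By Lemma \ref{Lem:closure}, every $F_k$ is log-supermodular. It is therefore enough to prove that $F_k(\lambda,x)\to c(x)P_\lambda(x)$.

	Fix $(\lambda,x)$, and let $(S_k)_{k\geq0}$ be the random walk on $\Z^n$ with $S_0=\lambda$ and step distribution $g_x$. Set
	\begin{align*}
		R_k=\prod_{j=1}^k u(S_{j-1},S_j)\,w(S_j)\in[0,1].
	\end{align*}
	The definition of $F_k$ and $k$ applications of \eqref{eq:harm} give
	\begin{align*}
		x^{-\lambda}F_k(\lambda,x)=\e[R_k],\qquad\varphi(\lambda,x)=\e[R_k\,\varphi(S_k,x)].
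	\end{align*}
	Thus, by Lemma \ref{Lem:bound},
	\begin{align}\label{eq:err}
		0\leq x^{-\lambda}F_k(\lambda,x)-\varphi(\lambda,x)\leq\e[1-\varphi(S_k,x)].
	\end{align}
	The $i$-th coordinate of a step has mean $\Lambda'(\log x_i)$, where $\Lambda(s)=\log\sum_{m\in\Z}q^{m^2/2}e^{ms}$. The function $\Lambda$ is strictly convex and $x_1>\cdots>x_n$, so these means decrease strictly with $i$. By the strong law of large numbers, $\gap(S_k)\to\infty$ almost surely. Lemma \ref{Lem:bound} then gives $\varphi(S_k,x)\to1$ almost surely, and the right-hand side of \eqref{eq:err} tends to zero.
\end{proof}

\begin{Rem}
	The proof yields the representation
	\begin{align*}
		P_\lambda(x)=\frac{x^\lambda}{c(x)}\,\e\Big[\prod_{j=1}^\infty u(S_{j-1},S_j)\,w(S_j)\Big].
	\end{align*}
	The expectation is the survival probability of $n$ independent walks which are killed when they lose their order, and are also killed with a positive probability at each step while they remain ordered. Formulas expressing Weyl characters as probabilities of staying in a chamber are well known, see \cite{BBO,LLP}.
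\end{Rem}

\section{Applications}\label{Sec:3}

From now on we allow all $q,t\in[0,1)$, and partitions have at most $n$ parts. The coefficients of $P_\lambda$ are continuous in $(q,t)\in[0,1)^2$ by \eqref{eq:branch} and \eqref{eq:psi}, which hold in this whole range.

\subsection{Inequalities for products and ratios}

We first remove the factor $c(x)$ and the ordering of the variables from Theorem \ref{Thm:main}.

\begin{Lem}\label{Lem:two}
	Let $0\leq t\leq q<1$, and let $x,x'\in(0,\infty)^n$ satisfy $x_i\leq x_i'$ for all $i$. Then
	\begin{align}\label{eq:two}
		P_\lambda(x)P_\mu(x')\leq P_{\lambda\wedge\mu}(x)P_{\lambda\vee\mu}(x'),\qquad\lambda,\mu\in\D.
	\end{align}
\end{Lem}
\begin{proof}
	By continuity we may suppose that Assumption \ref{Ass} holds. Rearranging both $x$ and $x'$ in non-increasing order preserves the inequalities $x_i\leq x_i'$ and does not change \eqref{eq:two}. After multiplying $x_i$ and $x_i'$ by $(1+\varepsilon)^{-i}$ and letting $\varepsilon\downarrow0$ at the end, we may also suppose that $x,x'\in\X$. Now apply Theorem \ref{Thm:main} to the points $(\lambda,x)$ and $(\mu,x')$. Since $x\wedge x'=x$ and $x\vee x'=x'$, the factor $c(x)c(x')$ cancels.
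\end{proof}

The next lemma belongs to discrete convex analysis (see \cite{Mu}); arguments of this kind are used for Schur functions in \cite{LPP,Sp}. We include the proof.

\begin{Lem}\label{Lem:L}
	Let $f:\D\to(0,\infty)$ be log-supermodular, and suppose that $f(\lambda+\one)/f(\lambda)$ does not depend on $\lambda$. Let $\lambda,\mu,\lambda',\mu'\in\D$ satisfy $\lambda+\mu=\lambda'+\mu'$ and
	\begin{align}\label{eq:between}
		\min(\lambda_i-\lambda_j,\mu_i-\mu_j)\leq\lambda'_i-\lambda'_j\leq\max(\lambda_i-\lambda_j,\mu_i-\mu_j),\qquad i<j.
	\end{align}
	Then $f(\lambda)f(\mu)\leq f(\lambda')f(\mu')$.
\end{Lem}
\begin{proof}
	Put $a=\lambda'-\lambda$ and $b=\mu'-\lambda$, so that $\mu=\lambda+a+b$. Condition \eqref{eq:between} says that
	\begin{align}\label{eq:comon}
		(a_i-a_j)(b_i-b_j)\geq0\qquad\text{for all }i,j.
	\end{align}
	Adding a multiple of $\one$ to $a$ or to $b$ changes neither \eqref{eq:comon} nor the assertion, so we may assume that $a$ and $b$ have non-negative coordinates. For integers $r,s\geq0$, let
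	\begin{align*}
		\nu^{r,s}=\lambda+(a\wedge r\one)+(b\wedge s\one).
	\end{align*}
	By \eqref{eq:comon}, the difference $\nu_i^{r,s}-\nu_{i+1}^{r,s}$ lies between $\lambda_i-\lambda_{i+1}$ and $\mu_i-\mu_{i+1}$. Hence $\nu^{r,s}\in\D$. Again by \eqref{eq:comon}, one of the sets $I=\{i:a_i>r\}$ and $J=\{i:b_i>s\}$ contains the other. If $I\subset J$, then
	\begin{align*}
		\nu^{r+1,s+1}\vee(\nu^{r,s}+\one)=\nu^{r+1,s}+\one,
		\qquad
		\nu^{r+1,s+1}\wedge(\nu^{r,s}+\one)=\nu^{r,s+1},
	\end{align*}
	and if $J\subset I$, the same holds with $\nu^{r+1,s}$ and $\nu^{r,s+1}$ interchanged. In both cases the hypotheses on $f$ give
	\begin{align*}
		f(\nu^{r,s})f(\nu^{r+1,s+1})\leq f(\nu^{r+1,s})f(\nu^{r,s+1}).
	\end{align*}
	The product of these inequalities over $0\leq r<\max_ia_i$ and $0\leq s<\max_ib_i$ telescopes to the assertion.
\end{proof}

We can now answer the question raised in the introduction.

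\begin{Thm}\label{Thm:equiv}
	Let $n\geq2$ and $q,t\in[0,1)$. The following statements are equivalent.
	\begin{enumerate}
		\item[(a)] $t\leq q$.
		\item[(b)] For all partitions $\lambda,\mu$ and all $x\in[0,\infty)^n$,
		\begin{align*}
			P_\lambda(x)P_\mu(x)\leq P_{\lfloor(\lambda+\mu)/2\rfloor}(x)\,P_{\lceil(\lambda+\mu)/2\rceil}(x).
		\end{align*}
		\item[(c)] For all partitions $\lambda,\mu$ and all $x\in[0,\infty)^n$,
		\begin{align*}
			P_\lambda(x)P_\mu(x)\leq P_{\lambda\wedge\mu}(x)\,P_{\lambda\vee\mu}(x).
		\end{align*}
		\item[(d)] For all partitions $\lambda,\mu,\lambda',\mu'$ satisfying $\lambda+\mu=\lambda'+\mu'$ and \eqref{eq:between}, and all $x\in[0,\infty)^n$,
		\begin{align*}
			P_\lambda(x)P_\mu(x)\leq P_{\lambda'}(x)\,P_{\mu'}(x).
		\end{align*}
		\item[(e)] For all partitions $\lambda,\mu$ with $\lambda_i\geq\mu_i$ for every $i$, the ratio $P_\lambda/P_\mu$ is non-decreasing in each variable on $(0,\infty)^n$.
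	\end{enumerate}
\end{Thm}
\begin{proof}
	Suppose that (a) holds. By continuity it suffices to consider $x\in(0,\infty)^n$. Lemma \ref{Lem:two} gives (c) when $x=x'$, and it gives (e) when $\lambda\vee\mu=\lambda$. In view of \eqref{eq:shift} and \eqref{eq:two}, Lemma \ref{Lem:L} applies to $f(\lambda)=P_\lambda(x)$ and yields (d). Statement (b) is a special case of (d), because $a=\lfloor(\mu-\lambda)/2\rfloor$ and $b=\lceil(\mu-\lambda)/2\rceil$ satisfy \eqref{eq:comon}.

	Suppose next that $t>q$. As in the counterexamples of \cite{OO,KMS}, it is enough to look at partitions with one row. Take $x=(1,s,0,\ldots,0)$ with $s\downarrow0$. By \eqref{eq:branch} and \eqref{eq:psi}, for $m\geq1$,
	\begin{align*}
		P_{(m)}(x)=1+\gamma_ms+O(s^2),\qquad
		\gamma_m=\frac{(1-t)(1-q^m)}{(1-q)(1-tq^{m-1})}.
	\end{align*}
	A direct computation gives
	\begin{align*}
		\gamma_2-\gamma_1=\frac{q-t}{1-qt}<0,
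		\qquad
		2\gamma_2-\gamma_1-\gamma_3=\frac{(q-t)(1-q)(1+qt)}{(1-qt)(1-q^2t)}<0.
	\end{align*}
	By the first inequality, $P_{(2)}(x)/P_{(1)}(x)$ is strictly decreasing for small $s$, so (e) fails by continuity. By the second, $P_{(2)}(x)^2<P_{(1)}(x)P_{(3)}(x)$ for small $s>0$, so (b) and (d) fail. Multiplying the last inequality by $x_1x_2$ and using \eqref{eq:shift} in two variables, we get $P_{(2)}(x)P_{(3,1)}(x)<P_{(2,1)}(x)P_{(3)}(x)$. Hence (c) fails as well.
\end{proof}

\begin{Rem}
	The range $t\leq q$ contains the $q$-Whittaker case $t=0$. Taking $t=q^\theta$ and letting $q\uparrow1$, statements (b)--(e) pass to Jack polynomials with $\theta\geq1$. For Hall-Littlewood polynomials, where $q=0$, they hold only in the Schur case $t=0$.
\end{Rem}

\subsection{Macdonald measures}

Let $x,y\in(0,\infty)^n$ satisfy $x_iy_j<1$ for all $i,j$. The Macdonald measure \cite{BC} is the probability measure on partitions given by
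\begin{align*}
	M_{x,y}(\lambda)=b_\lambda P_\lambda(x)P_\lambda(y)\prod_{i,j=1}^n\frac{(x_iy_j;q)_\infty}{(tx_iy_j;q)_\infty},
	\qquad
	b_\lambda=\prod_{s\in\lambda}\frac{1-q^{a(s)}t^{l(s)+1}}{1-q^{a(s)+1}t^{l(s)}},
\end{align*}
where $a(s)$ and $l(s)$ are the arm and leg lengths of the box $s$. We write $\e_{x,y}$ for the corresponding expectation. Part (iii) of the next theorem was proved for $t=q$ in \cite{BKM}.

\begin{Thm}\label{Thm:measure}
	Let $0\leq t\leq q<1$, and let $f,h$ be bounded functions on partitions which are non-decreasing in each row.
	\begin{enumerate}
		\item[(i)] It holds that $\e_{x,y}[fh]\geq\e_{x,y}[f]\,\e_{x,y}[h]$.
		\item[(ii)] The expectation $\e_{x,y}[f]$ is non-decreasing in each $x_i$ and each $y_j$.
		\item[(iii)] For each $i$, the sequence $p(k)=M_{x,y}(\lambda_i=k)$ satisfies $p(k)^2\geq p(k-1)p(k+1)$.
	\end{enumerate}
\end{Thm}
\begin{proof}
	Suppose first that $t>0$, and put $\eta(z)=(tz;q)_\infty/(qz;q)_\infty$ and $\lambda_{n+1}=0$. Grouping the boxes of row $i$ with leg length $j-i$, we obtain
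	\begin{align*}
		b_\lambda=\prod_{1\leq i\leq j\leq n}\frac{\eta(q^{\lambda_i-\lambda_j}t^{j-i})}{\eta(q^{\lambda_i-\lambda_{j+1}}t^{j-i})}
		=w(\lambda)\prod_{i=1}^n v_i(\lambda_i),
		\qquad
		v_i(k)=\frac{\eta(1)}{\eta(q^kt^{n-i})},
	\end{align*}
	because the factors of $w$ in \eqref{eq:uw} are $\eta(z_{i,j})/\eta(z_{i,j}/t)$. This formula and the log-supermodularity of $w$ extend to the whole range $0\leq t\leq q<1$ by continuity. The ratio
	\begin{align*}
		\frac{v_i(k+1)}{v_i(k)}=\frac{1-q^kt^{n-i+1}}{1-q^{k+1}t^{n-i}}
	\end{align*}
	is non-increasing in $k\geq0$ since $t\leq q$, so $v_i$ is log-concave. We set $v_i(k)=0$ for $k<0$.

	In particular $b_\lambda$ is log-supermodular. Let $(x',y')$ be another admissible pair with $x_i\leq x_i'$ and $y_i\leq y_i'$ for all $i$. Adding constants, we may assume that $f,h\geq0$. Lemma \ref{Lem:two} then gives
	\begin{align*}
		(fM_{x,y})(\lambda)\,(hM_{x',y'})(\mu)\leq(fhM_{x',y'})(\lambda\vee\mu)\,M_{x,y}(\lambda\wedge\mu),
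	\end{align*}
	and Proposition \ref{Prop:AD} yields $\e_{x,y}[f]\,\e_{x',y'}[h]\leq\e_{x',y'}[fh]$. The choice $(x',y')=(x,y)$ proves (i), and the choice $h=1$ proves (ii).

	For (iii), extend $M_{x,y}$ by zero to $\D$. By \eqref{eq:shift}, for $(\lambda,s)\in\D\times\Z$ the quantity $M_{x,y}(\lambda-s\one)$ is a constant multiple of
	\begin{align*}
		P_\lambda(x)P_\lambda(y)\,w(\lambda)\prod_{i=1}^n(x_iy_i)^{-s}\,v_i(\lambda_i-s).
	\end{align*}
	It is log-supermodular in $(\lambda,s)$ by Lemmas \ref{Lem:closure} and \ref{Lem:two}, and it remains so when extended by zero to $\Z^n\times\Z$. Summing over all coordinates of $\lambda$ except $\lambda_i$, we find that $(k,s)\mapsto p(k-s)$ is log-supermodular on $\Z^2$. Applying this to the points $(k+1,0)$ and $(k,1)$ gives $p(k+1)p(k-1)\leq p(k)^2$.
\end{proof}

\end{document}
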